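# A Short Proof of the Wasserstein Error Bounds for Radial Neighbors Gaussian Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

Radial neighbors Gaussian processes (RadGP) make spatial models scalable by conditioning each location on a parent set that contains its earlier neighbors within a given radius. Zhu, Peruzzi, Li and Dunson bounded the resulting Wasserstein-2 error by combining norm-controlled inversion in Banach algebras with a perturbation analysis of Cholesky factors. We give a short, self-contained proof that uses neither. A coupling reduces the error to ratios of conditional variances, and one weighted quadratic identity bounds these ratios. We recover their main theorem, for subexponentially decaying covariances, in full and with the same explicit constants. A second weight gives their companion theorem for polynomial decay. For large decay exponents, one power of the separation distance in that theorem must be corrected, as we show by a counterexample.

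## 1. Introduction

Evaluating a Gaussian process density at $n$ locations generally takes of order $n^3$ operations, which is too many for large spatial data sets. The approximation of Vecchia (1988) orders the locations and conditions each one on a few of its predecessors. It underlies many scalable models (Datta et al., 2016; Katzfuss & Guinness, 2021), so it is useful to know how far it lies from the original process.

Several results address this question. Schäfer et al. (2021) showed that the approximation minimizes a Kullback–Leibler divergence under a sparsity constraint, and bounded that divergence for Green's functions of elliptic operators under a maximin-type ordering. Kang et al. (2024) developed related fixed domain theory, while Szabo & Zhu (2024) studied the approximating process as a prior in its own right. Zhu et al. (2024) introduced RadGP and obtained Wasserstein-2 bounds under any ordering. Their assumptions concern only the decay of the covariance function, its Fourier transform, and the separation of the locations.

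Their proof, the only one we know of, has two demanding parts. First, it transfers decay from a covariance matrix to its inverse through the norm-controlled inversion theorems of Gröchenig & Klotz (2014) and Fang & Shin (2020), one for each type of decay. Second, it propagates this decay through block matrix formulas for the regression coefficients, the conditional variances and the Cholesky columns, and then through a trace norm inequality.

In this paper we remove both parts. A coupling shows that only the conditional variances matter. Each of these is a least squares minimum, so it can be bounded by truncating the exact predictor, and the approximate regression coefficients never have to be estimated. The discarded coefficients are controlled by multiplying the normal equations by a weight and summing. The two types of decay differ only in the choice of weight.

The ingredients have well-known ancestors. Comparison with a truncated exact factor follows Schäfer et al. (2021). The coupling lemma is a Gaussian variant of the transport inequality of Talagrand (1996), and its Frobenius norm appears in Kolotilina & Yeremin (1993). The weighted estimate is the method of Combes & Thomas (1973) and Agmon (1982), in the form known as the IMS localization formula. Our contribution is to combine these tools with explicit weights that give the required rates in one step.

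Sections 2 and 3 give the setting and the statements. The complete proof is in Sections S1 and S2 of the Supplementary Material below. Numbered results of Zhu et al. (2024) refer to the arXiv version.

## 2. Radial Neighbors Gaussian Processes

### 2.1 Graphs and Parent Sets

Let $Z$ be a centered Gaussian process with covariance function $K_0(\|s_1-s_2\|)$, and let $\mathcal D=\{w_1,\ldots,w_n\}\subset\mathbb R^d$. Write $Z_i=Z_{w_i}$, and let $\Sigma$ be the covariance matrix of $Z_{\mathcal D}=(Z_1,\ldots,Z_n)^{\mathsf T}$, assumed nonsingular.

For $\rho>0$, a $\rho$-radial neighbors graph is a directed acyclic graph on $\mathcal D$ that joins every two locations at distance less than $\rho$. We number the locations so that parents precede their children. The parent sets then satisfy

$$\{j<i:\|w_i-w_j\|<\rho\}\subset \mathrm{pa}(i)\subset\{1,\ldots,i-1\}. \tag{1}$$

We use no other property of the graph. In particular, it may have longer edges.

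### 2.2 Exact and Approximate Regressions

Put $D_i=\operatorname{var}(Z_i\mid Z_j,\,j<i)$ and $\hat D_i=\operatorname{var}(Z_i\mid Z_{\mathrm{pa}(i)})$. Define lower triangular matrices $A$ and $\hat A$ by

$$(AZ_{\mathcal D})_i=\frac{Z_i-E(Z_i\mid Z_j,\,j<i)}{D_i^{1/2}},\qquad (\hat AZ_{\mathcal D})_i=\frac{Z_i-E(Z_i\mid Z_{\mathrm{pa}(i)})}{\hat D_i^{1/2}}. \tag{2}$$

Then $AZ_{\mathcal D}\sim N(0,I)$. The RadGP vector $\hat Z_{\mathcal D}$ is generated by running the second set of regressions with independent errors, so its law is determined by $\hat A\hat Z_{\mathcal D}\sim N(0,I)$. Its covariance matrix is $\hat\Sigma=(\hat A^{\mathsf T}\hat A)^{-1}$.

## 3. Theoretical Properties

### 3.1 Wasserstein Distance and Conditional Variances

The squared Wasserstein-2 distance $W_2^2(Z_{\mathcal D},\hat Z_{\mathcal D})$ is the infimum of $E\|Z_{\mathcal D}-\hat Z_{\mathcal D}\|^2$ over all couplings. We control it through

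$$\Delta=\sum_{i=1}^n\log(\hat D_i/D_i),$$

which is twice the Kullback–Leibler divergence $\mathrm{KL}\{N(0,\Sigma)\,\|\,N(0,\hat\Sigma)\}$.

### 3.2 Families of Decaying Covariances

Let $v_r(u)=\sum_{k\ge0}u^k/(k!)^r$ for $u\ge0$. The two families of Zhu et al. (2024) are defined by the following bounds for $u\ge 0$:

$$\mathscr Z_{v_r}:\quad 0\le K_0(u)\le\frac1{v_r(u)(1+u^{d+1})},\qquad\qquad \mathscr Z_{c_r}:\quad 0\le K_0(u)\le\frac1{(1+u)^r}.$$

As their eigenvalue bound also requires, $x\mapsto K_0(\|x\|)$ is taken to be continuous and positive definite on $\mathbb R^d$. Its Fourier transform is $\hat K_0(\omega)=(2\pi)^{-d/2}\int K_0(\|x\|)e^{-\imath\omega^{\mathsf T}x}dx$.

Let $q=\min_{i\ne j}\|w_i-w_j\|$. We keep their constants

$$c_2=12\left\{\frac{\pi\Gamma^2(d/2+1)}9\right\}^{1/(d+1)},\qquad c_1=2\Gamma(d/2+1)\left(\frac{2^{3/2}}{c_2}\right)^d,$$

$$c_3=c_1d^22^d(1+d+q/2)(1+q/2)^{d-1},$$

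and abbreviate

$$\phi=\phi_0(c_2/q)=\inf_{\|\omega\|\le2c_2/q}\hat K_0(\omega),\qquad c_8=c_1c_5d2^{d-1}\pi/\sqrt6 .$$

In their paper $c_5$ is a large constant depending only on $d$. Here it may be any such constant with $c_5\ge4$. Any hypothesis involving $\phi^{-1}$ includes $\phi>0$.

### 3.3 Rates of Approximation

We write $a\lesssim b$ for $a\le Cb$ and specify what $C$ depends on. Zhu et al. (2024) write a supremum over the family on the left of their bounds. Since $\phi$ depends on $Z$, we state each bound for every member of the family, with a common constant. The positive numbers $c_6,c_6',c_7,c_7'$ below are arbitrary.

**Theorem 1** (Theorem 1 of Zhu et al., 2024). *Let $Z\in\mathscr Z_{v_r}$ with $r>1$, and let $\hat Z$ be any RadGP with radius $\rho$.*

*(1) If $0<q<1$ and $n^{1/2}\{v_r(\rho d^{-1/2})\}^{-1}\phi^{-9/2}v_{r-1}(c_3/\phi)\le c_6$, then*

$$W_2^2(Z_{\mathcal D},\hat Z_{\mathcal D})\lesssim\frac n{v_r(\rho d^{-1/2})}\,\phi^{-5}q^{-d}\,v_{r-1}(c_3/\phi),$$

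*with a constant depending only on $d$ and $c_6$.*

*(2) If $q\ge1$ and $n^{1/2}/v_r(\rho d^{-1/2})\le c_6'$, then $W_2^2(Z_{\mathcal D},\hat Z_{\mathcal D})\lesssim n/v_r(\rho d^{-1/2})$. The constant depends only on $d$, $r$, $c_6'$ and a positive lower bound for $\lambda_{\min}(\Sigma)$.*

**Theorem 2.** *Let $Z\in\mathscr Z_{c_r}$ with $r\ge d+1$, and let $\hat Z$ be any RadGP with radius $\rho$. Put $s=r-d-1$ and $\gamma=\max\{0,(r-d-22)/2\}$.*

*(1) If $0<q<1$ and*

$$n^{1/2}(1+\rho d^{-1/2})^{-s}\,q^{(r-7-\gamma)d}\,\phi^{-(r+4)}c_8^r\le c_7, \tag{3}$$

*then, with a constant depending only on $d$ and $c_7$,*

$$W_2^2(Z_{\mathcal D},\hat Z_{\mathcal D})\lesssim n(1+\rho d^{-1/2})^{-s}\,q^{(r-8-\gamma)d}\,\phi^{-(r+9/2)}c_8^r. \tag{4}$$

*(2) If $q\ge1$ and $n^{1/2}(1+\rho d^{-1/2})^{-s}\phi^{-r}c_8^r\le c_7'$, then $W_2^2(Z_{\mathcal D},\hat Z_{\mathcal D})\lesssim n(1+\rho d^{-1/2})^{-s}$. The constant depends only on $d$, $r$, $c_7'$ and a positive lower bound for $\lambda_{\min}(\Sigma)$.*

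We compare these statements with the originals in three respects.

First, the dependence on $\lambda_{\min}(\Sigma)$ for $q\ge1$ is also present in the original proof, which treats the extreme eigenvalues as constants in that case. By Lemma S4, $\phi_0(c_2)/c_1$ is a lower bound for all such location sets. Section S3.2 shows that the dependence is unavoidable in Theorem 1 and can be removed from Theorem 2.

Second, the proof gives more than is stated. The intermediate bounds (S3) and (S4) decay as $v_r(\rho)^{-2}$ and $(1+\rho)^{-2s}$. They square the stated rates in $\rho$ and drop the factor $d^{-1/2}$.

Third, Theorem 2 of Zhu et al. (2024) is our Theorem 2 with $\gamma=0$ for all $r$. We therefore prove it as printed when $q\ge1$ or $r\le d+22$, and otherwise only with the extra factor $q^{-\gamma d}$ in (3) and (4). Some such factor is necessary.

**Proposition 1.** *Let $d=1$ and $r>35$, and replace $\gamma$ by any number in $[0,(r-35)/2)$, for example by zero. There are a fixed $Z\in\mathscr Z_{c_r}$ and a sequence of radial neighbors graphs along which the left side of (3) tends to zero, but (4) holds with no finite constant.*

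The discrepancy can be traced to Part 2 of the proof of Lemma S4 in Zhu et al. (2024). There the exponent $(r+d/2)/\min(1,r-d/2)$ is bounded by $3$, whereas it equals $r+d/2$. That step is not used for their Theorem 1.

## 4. Discussion

The accuracy of RadGP follows from least squares optimality and the normal equations. Isotropy and the Fourier transform enter the proof only through a lower bound on $\lambda_{\min}(\Sigma)$. Lemmas S1–S3 therefore apply unchanged to nonstationary covariances, to covariances of either sign, and to locations in any metric space. In a model with a nugget, the nugget variance supplies the lower bound.

One question remains for polynomial decay. When $d=1$, Proposition 1 shows that our $\gamma$ cannot be lowered by more than $6$. We have not determined the exact range of $d$ and $r>d+22$ in which $\gamma=0$ is admissible.

# Supplementary Material

Section S1 proves four lemmas, and Section S2 deduces the theorems. Section S3 examines the limits of the statements and is not needed for their proofs.

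We write $u_{jl}=\|w_j-w_l\|$. For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ is the Frobenius norm. Recall that the spectral norm of a symmetric matrix is at most its largest absolute row sum.

## S1. Auxiliary Lemmas

### S1.1 A Coupling Bound for the $W_2$ Distance

**Lemma S1.** $W_2^2(Z_{\mathcal D},\hat Z_{\mathcal D})\le\|\Sigma\|\,\Delta\,e^{1+\Delta}$.

*Proof.* The matrix $M=\hat AA^{-1}$ is lower triangular with $M_{ii}=(D_i/\hat D_i)^{1/2}$. By (2), $MM^{\mathsf T}=\hat A\Sigma\hat A^{\mathsf T}$ has unit diagonal. Hence

$$\|I-M\|_F^2=2\sum_i(1-M_{ii})\le-2\sum_i\log M_{ii}=\Delta .$$

The eigenvalues $\mu_k$ of $MM^{\mathsf T}$ have sum $n$ and product $e^{-\Delta}$, so $\sum_k(\mu_k-1-\log\mu_k)=\Delta$. Every term is nonnegative. Thus $-1-\log\mu_k\le\Delta$ for each $k$, which means $\|M^{-1}\|^2\le e^{1+\Delta}$.

Couple the two vectors as $A^{-1}\xi$ and $\hat A^{-1}\xi$, with $\xi\sim N(0,I)$. Since $\|A^{-1}\|^2=\|\Sigma\|$,

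$$E\|\hat A^{-1}\xi-A^{-1}\xi\|^2=\|A^{-1}M^{-1}(I-M)\|_F^2\le\|\Sigma\|\,e^{1+\Delta}\Delta.\qquad\square$$

### S1.2 A Weighted Bound for Conditional Variances

Let $v:[0,\infty)\to[1,\infty)$ be nondecreasing. Choose $S$ and $\lambda$ with

$$\max_j\sum_l|\Sigma_{jl}|\,v(u_{jl})\le S,\qquad 0<\lambda\le\lambda_{\min}(\Sigma), \tag{S1}$$

and put $\kappa=S/\lambda$. Then $\|\Sigma\|\le S$ and $\kappa\ge1$. Call a positive nondecreasing function $f$ on $[0,\infty)$ *admissible* if

$$\{f(t+u)-f(t)\}^2\le\kappa^{-1}v(u)f(t)f(t+u)\qquad(t,u\ge0). \tag{S2}$$

**Lemma S2.** *If $f$ is admissible, then $\Delta\le2n\kappa\{f(0)/f(\rho)\}^2$.*

*Proof.* Fix $i$, and let $a^{\mathsf T}$ be row $i$ of $A$. We have $a_j=0$ for $j>i$, the normal equations $(\Sigma a)_j=0$ for $j<i$, and $a^{\mathsf T}\Sigma a=1$. Together these say that $a_j(\Sigma a)_j$ is $1$ for $j=i$ and $0$ otherwise.

Put $f_j=f(u_{ij})$ and $x_j=f_ja_j$. From $2f_jf_l=f_j^2+f_l^2-(f_j-f_l)^2$ we get

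$$x^{\mathsf T}\Sigma x=f(0)^2-\frac12\sum_{j,l}\Sigma_{jl}(f_j-f_l)^2a_ja_l .$$

Since $|u_{ij}-u_{il}|\le u_{jl}$, conditions (S2) and (S1) give

$$\lambda\|x\|^2\le f(0)^2+\frac1{2\kappa}\sum_{j,l}|\Sigma_{jl}|v(u_{jl})|x_j||x_l|\le f(0)^2+\frac\lambda2\|x\|^2 .$$

Therefore $\|x\|^2\le2f(0)^2/\lambda$.

Let $b_j=a_j$ if $u_{ij}\ge\rho$, and $b_j=0$ otherwise. Then $\|b\|\le\|x\|/f(\rho)$. Also $b^{\mathsf T}\Sigma a=0$, because $b$ is supported on $j<i$. By (1), the variable $D_i^{1/2}(a-b)^{\mathsf T}Z_{\mathcal D}$ is $Z_i$ minus a linear combination of its parents, so its variance is at least $\hat D_i$. Hence

$$\hat D_i/D_i\le(a-b)^{\mathsf T}\Sigma(a-b)=1+b^{\mathsf T}\Sigma b\le1+2\kappa\{f(0)/f(\rho)\}^2 .$$

Take logarithms and sum over $i$. $\square$

### S1.3 Weights for the Two Families

For $v=v_r$ we use $f=\sum_{m\ge0}\kappa^mv_r^{(m)}$, a sum of derivatives chosen so that $\kappa f'\le f$. Its value at zero is $v_{r-1}(\kappa)$, the function that Gröchenig & Klotz (2014) obtain from an iterated quotient rule.

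**Lemma S3.** *There is an admissible $f$ such that*

1. *$f(0)/f(\rho)\le v_{r-1}(\kappa)/v_r(\rho)$, if $v=v_r$ with $r>1$;*
2. *$f(0)/f(\rho)\le(4\kappa)^{\max(1,s/2)}(1+\rho)^{-s}$, if $v(u)=(1+u)^s$ with $s\ge0$.*

*Proof.* (1) Take

$$f(t)=\sum_{m,k\ge0}\frac{\kappa^mt^k}{k!\,\{(m+k)!\}^{r-1}}\le e^tv_{r-1}(\kappa)<\infty .$$

Then $f(0)=v_{r-1}(\kappa)$, and the terms with $m=0$ show that $f\ge v_r$. The binomial theorem and the inequality $(j+l)!\ge(j+1)!\,l!$ for $l\ge1$ give

$$
\begin{aligned}
f(t+u)-f(t)&=\sum_{l\ge1}\sum_{m,k\ge0}\frac{\kappa^mt^ku^l}{k!\,l!\,\{(m+k+l)!\}^{r-1}}\\
&\le\sum_{l\ge1}\frac{u^l}{(l!)^r}\sum_{m,k\ge0}\frac{\kappa^mt^k}{k!\,\{(m+1+k)!\}^{r-1}}\le\frac{v_r(u)f(t)}{\kappa}.
\end{aligned}
$$

Multiplying by $0\le f(t+u)-f(t)\le f(t+u)$ proves (S2).

(2) For $s=0$ take $f=1$. Otherwise take $f(t)=(L+t)^s$ with $L=(4\kappa)^{1/\min(s,2)}\ge1$. Then $f(0)/f(\rho)\le L^s(1+\rho)^{-s}$, which is the stated bound. For $y=\{f(t+u)/f(t)\}^{1/2}\ge1$,

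$$y-1\le(1+u/L)^{s/2}-1\le(4\kappa)^{-1/2}(1+u)^{s/2}.$$

The last step uses convexity of $z\mapsto z^{s/2}$ if $s\ge2$, and its subadditivity if $s\le2$. Hence $(y-1/y)^2\le4(y-1)^2\le v(u)/\kappa$, which is (S2). $\square$

### S1.4 Row Sums and the Smallest Eigenvalue

It remains to express $S$ and $\lambda$ through $q$ and $\phi$. Both estimates are standard, and versions of both appear in Zhu et al. (2024), who cite Wendland (2004, Theorem 12.3) for the second. That theorem is phrased in terms of half the minimal distance, so we verify the constants directly. We use the method of Ingham (1936); see Komornik & Loreti (2005, Ch. 8) and, for kernel matrices, Wenzel & Iske (2024).

**Lemma S4.** *Suppose that all pairwise distances in $\mathcal D$ are at least $q>0$. Then*

1. $\max_j\sum_l(1+u_{jl}^{d+1})^{-1}\le c_3/(c_1q^d)$;
2. $\lambda_{\min}(\Sigma)\ge\phi_0(c_2/q)/(c_1q^d)$.

*Proof.* (1) Open balls of radius $q/2$ about the locations are disjoint. Comparing volumes, at most $(1+2t/q)^d$ locations lie within distance $t$ of $w_j$. A term of the sum can exceed $y\in(0,1)$ only if $u_{jl}<y^{-1/(d+1)}$, so the sum is at most

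$$\int_0^1\{1+2q^{-1}y^{-1/(d+1)}\}^d\,dy .$$

For $d=1$ this equals $1+4/q=c_3/(c_1q)$. For $d\ge2$ it is at most $(d+1)(1+2/q)^d\le c_3/(c_1q^d)$, since $d+1\le d^2$.

(2) Put $R=2c_2/q$ and $h=4d^{1/2}/R$. Stirling's bound $\Gamma(z+1)\ge(2\pi z)^{1/2}(z/e)^z$ gives $c_2\ge6d/e>2d$. The cube $(0,h)^d$ therefore has diameter at most $q$, and its translates by the $w_j$ are disjoint.

Let $H(y)=\prod_{k=1}^d(2/h)^{1/2}\sin(\pi y_k/h)$ on this cube, and $H=0$ elsewhere. Then $\int H^2=1$ and $\int\|\nabla H\|^2=\pi^2R^2/16$. By the Cauchy–Schwarz inequality, $|\hat H|^2\le(h/2\pi)^d$. Since $\hat K_0\ge0$, it follows that for every $\omega$,

$$\hat K_0(\omega)\ge\phi\,(2\pi/h)^d\,(1-\|\omega\|^2/R^2)\,|\hat H(\omega)|^2 .$$

For $x\in\mathbb R^n$, use Fourier inversion and then Plancherel's identity for $\sum_jx_jH(\cdot-w_j)$ and its gradient:

$$x^{\mathsf T}\Sigma x=(2\pi)^{-d/2}\int\hat K_0(\omega)\Big|\sum_jx_je^{-\imath\omega^{\mathsf T}w_j}\Big|^2d\omega\ge\phi\,(2\pi)^{d/2}h^{-d}\Big(1-\frac{\pi^2}{16}\Big)\|x\|^2 .$$

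Finally, $1-\pi^2/16>1/3$, $2\pi/e>9/4$ and $\Gamma(d/2+1)\ge\{d/(2e)\}^{d/2}$ give, in turn,

$$\lambda_{\min}(\Sigma)\ge\frac\phi3\Big(\frac{\pi R^2}{8d}\Big)^{d/2}\ge\frac\phi2\Big(\frac{eR^2}{16d}\Big)^{d/2}\ge\frac{\phi\,(R^2/32)^{d/2}}{2\Gamma(d/2+1)}=\frac\phi{c_1q^d}.\qquad\square$$

## S2. Proofs of Theorems 1 and 2

Take $v=v_r$ for Theorem 1 and $v(u)=(1+u)^s$ for Theorem 2. In both cases $K_0(u)v(u)\le(1+u^{d+1})^{-1}$.

For $q<1$, Lemma S4 gives (S1) with

$$S=\frac{c_3}{c_1q^d}\lesssim q^{-d},\qquad\lambda=\frac\phi{c_1q^d},\qquad\kappa=\frac{c_3}\phi .$$

Since $\lambda\le K_0(0)\le1$, we also have $\phi\le c_1q^d\lesssim1$.

For $q\ge1$, apply Lemma S4(1) with separation $1$ to get $S\lesssim1$, and let $\lambda$ be the given lower bound. Then $\kappa\lesssim1$.

In either case Lemma S1 gives $W_2^2\lesssim S\Delta$ as soon as $\Delta\lesssim1$.

*Proof of Theorem 1.* By Lemmas S2 and S3(1),

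$$\Delta\le2n\kappa\,\{v_{r-1}(\kappa)/v_r(\rho)\}^2 . \tag{S3}$$

Let $q<1$ and $\eta=v_{r-1}(c_3/\phi)/v_r(\rho d^{-1/2})$, so that $\Delta\lesssim n\phi^{-1}\eta^2$. The hypothesis reads $n^{1/2}\eta\le c_6\phi^{9/2}$. Applied to both factors $\eta$, it gives $\Delta\lesssim\phi^8\lesssim1$. Applied to one, it gives $\Delta\lesssim n^{1/2}\phi^{7/2}\eta\lesssim n\phi^{-5}\eta$. Thus $W_2^2\lesssim q^{-d}n\phi^{-5}\eta$, which is (1).

For $q\ge1$, (S3) and the hypothesis give $\Delta\lesssim n/v_r(\rho)^2\lesssim n^{1/2}/v_r(\rho)\lesssim1$, and (2) follows. $\square$

*Proof of Theorem 2.* Put $p=\max(3,r-d)/2$. By Lemmas S2 and S3(2),

$$\Delta\le n(4\kappa)^{2p}(1+\rho)^{-2s}. \tag{S4}$$

Let $q<1$. We have $2p\le r+1$ and $p\le11+\gamma$. Since $c_5\ge4$,

$$4c_3/c_1\le(8d+12)d^23^{d-1}\le21d^24^{d-1}\le(c_8/c_1)^2 .$$

Writing $\phi^{-p}=\phi^{r+4-p}\phi^{-(r+4)}$ and using $\phi\le c_1q^d$, we obtain

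$$(4\kappa)^p\le(4c_3/c_1)^pc_1^{r+4}q^{(r+4-p)d}\phi^{-(r+4)}\le c_1^3c_8^{r+1}q^{(r-7-\gamma)d}\phi^{-(r+4)} .$$

So if $\varepsilon$ is the left side of (3), then $\Delta\lesssim\varepsilon^2\lesssim\varepsilon\lesssim1$, and $W_2^2\lesssim q^{-d}\varepsilon$. The right side of (4) equals $(n/\phi)^{1/2}q^{-d}\varepsilon$, and $\phi\lesssim1$. This proves (1).

For $q\ge1$ we have $\phi\le\hat K_0(0)\lesssim1$, so the hypothesis implies $n^{1/2}(1+\rho)^{-s}\lesssim1$. By (S4), $\Delta\lesssim n^{1/2}(1+\rho)^{-s}\lesssim1$, and (2) follows. $\square$

## S3. Limits of the Statements

Write $W=W_2(Z_{\mathcal D},\hat Z_{\mathcal D})$. For a unit vector $y$, the standard deviations of $y^{\mathsf T}Z_{\mathcal D}$ and $y^{\mathsf T}\hat Z_{\mathcal D}$ differ by at most $W$. Hence

$$\|\Sigma-\hat\Sigma\|\le W(2\|\Sigma\|^{1/2}+W). \tag{S5}$$

Both counterexamples have $d=1$. The locations are ordered from left to right, and the parents are exactly the earlier locations at distance less than $\rho$. Then $\hat\Sigma^{-1}=\hat A^{\mathsf T}\hat A$ vanishes at every pair of locations at distance $\rho$ or more.

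### S3.1 Proof of Proposition 1

We construct a covariance whose spectral density on a fine grid changes too quickly for its reciprocal to be close to a trigonometric polynomial with frequencies below $\rho$.

*Construction.* Let $m_j=2^{j!}$ and

$$K_0(u)=2^{-r}\sum_{j\ge1}2^{-j}(1-m_ju)_+ .$$

The Fourier transform of $(1-m|x|)_+$ is $(2\pi)^{-1/2}m^{-1}(\sin z/z)^2$ with $z=\omega/(2m)$. So $K_0$ is a continuous covariance function. It is at most $2^{-r}$ and vanishes for $u\ge1/2$, so the process belongs to $\mathscr Z_{c_r}$.

Since $\gamma<(r-35)/2$, we can choose $0<\beta<\alpha<1/2$ with $\delta=\beta(r-4)-31/2-\gamma>0$. For $k\to\infty$, set

$$q=4/m_k,\qquad\rho=q^{-\beta},\qquad\mathcal D=q\mathbb Z\cap[-2\rho,2\rho],\qquad\mu=2^{1-k-r}.$$

Then $n\asymp q^{-1-\beta}$ and $\|\Sigma\|\lesssim1/q$, while $\mu$ and $m_{k-1}$ are both $q^{o(1)}$. The terms $j\ge k$ contribute $\mu I$ to $\Sigma$, so $\lambda_{\min}(\Sigma)\ge\mu$.

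For $d=1$ we have $c_2=2\pi$, so $2c_2/q=\pi m_k$, and the term $j=k$ gives $\phi\gtrsim\mu q$. The left side of (3) is therefore at most $q^{\beta(r-5/2)-23/2-\gamma+o(1)}$, which tends to zero.

*Consequence of (4).* Suppose that (4) holds. Then $nW^2/q\le q^{\delta+o(1)}$, and (S5) gives $n^{1/2}\|\Sigma-\hat\Sigma\|=o(\mu)$. In particular $\|\hat\Sigma^{-1}\|\le2/\mu$ for large $k$.

Let $e_0$ be the coordinate vector of the location $0$, and put $x=\hat\Sigma^{-1}e_0$. This vector is supported in $(-\rho,\rho)$, and

$$\|\Sigma x-e_0\|_1\le n^{1/2}\|\Sigma-\hat\Sigma\|\,\|x\|\to0 .$$

Define $P(\omega)=\sum_{w\in\mathcal D}x_we^{\imath\omega w}$ and $F(\omega)=\sum_{w\in q\mathbb Z}K_0(|w|)e^{\imath\omega w}$. The convolution of $x$ with $K_0(|\cdot|)$ on $q\mathbb Z$ is supported in $\mathcal D$, where it equals $\Sigma x$. Hence

$$\sup_\omega|F(\omega)P(\omega)-1|\to0. \tag{S6}$$

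*Contradiction.* For $k\ge3$ and $j<k$, the number $1/(qm_j)$ is an integer, and the formula for the Fejér kernel gives

$$F(\omega)=\mu+2^{-r}\sum_{j<k}2^{-j}qm_j\,\frac{\sin^2\{\omega/(2m_j)\}}{\sin^2(q\omega/2)}\ge\mu .$$

At $\omega_0=2\pi m_{k-1}$ we have $F(\omega_0)=\mu$. At $\omega_1=\omega_0+q^\alpha$, the term $j=1$ gives $F(\omega_1)\ge q^{2\alpha-1+o(1)}\to\infty$. By (S6), $\mu P(\omega_0)\to1$ and $\mu P(\omega_1)\to0$, while $\sup|\mu P|\le2$ for large $k$.

The frequencies of $P$ lie in $[-\rho,\rho]$, so Bernstein's inequality gives $\sup|P'|\le\rho\sup|P|$. Thus $|\mu P(\omega_0)-\mu P(\omega_1)|\le2q^{\alpha-\beta}\to0$, a contradiction. $\square$

### S3.2 The Smallest Eigenvalue when $q\ge1$

*The lower bound is needed in Theorem 1(2).* Take $K_0(u)=c(2-u)_+$, with $c>0$ small enough that $Z\in\mathscr Z_{v_r}$. Let $\mathcal D=\{1,\ldots,n\}$ and $\rho=n-1$, so that $n^{1/2}/v_r(\rho)\to0$. The matrix $\Sigma/c$ is tridiagonal with entries $1,2,1$. Hence $\|\Sigma^{-1}\|\asymp n^2$ and $|(\Sigma^{-1})_{1n}|=1/\{c(n+1)\}$, whereas $(\hat\Sigma^{-1})_{1n}=0$.

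Suppose that $W^2\lesssim n/v_r(n-1)$ with a constant free of $n$. By (S5), $\|\Sigma-\hat\Sigma\|$ would decay faster than every power of $n$. So would $\|\Sigma^{-1}-\hat\Sigma^{-1}\|$, contradicting the values of the corner entries.

*The lower bound is not needed in Theorem 2(2).* Let constants depend only on $d$, $r$ and $c_7'$, and put $k_0=K_0(0)$ and $\lambda=\lambda_{\min}(\Sigma)$. Then

$$\phi\lesssim\int\min(k_0,\|x\|^{-r})\,dx\lesssim k_0^{1-d/r}.$$

By the counting bound in the proof of Lemma S4(1), the off-diagonal row sums of $\Sigma$ are $\lesssim q^{-r}$. So either $\lambda\ge k_0/2$, or $q^{-r}\gtrsim k_0$ and Lemma S4(2) gives $\lambda\gtrsim\phi k_0^{d/r}$. In both cases $\lambda^{s+1}\gtrsim\phi^r$.

Now use $v(u)=(1+u)^{s+1/2}$, for which the counting bound still gives $S\lesssim1$. The hypothesis yields $n^{1/2}\kappa^{s+1}\lesssim(1+\rho)^s$. Hence $\kappa\lesssim1+\rho$, and $\kappa^2\lesssim1+\rho$ if $s\le1$. By Lemmas S2 and S3(2),

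$$\Delta\lesssim n\kappa^{\max(3,\,s+3/2)}(1+\rho)^{-2s-1}\lesssim n\kappa^{s+1}(1+\rho)^{-2s}\lesssim n^{1/2}(1+\rho)^{-s}\lesssim1 .$$

Lemma S1 then gives the conclusion of Theorem 2(2) with a constant independent of $\lambda$.
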